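\documentclass[12pt]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amssymb}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{ex}[thm]{Example}
\theoremstyle{remark}
\newtheorem{rmk}[thm]{Remark}

\newcommand{\qq}{\mathbb{Q}}
\newcommand{\rr}{\mathbb{R}}
\newcommand{\kk}{\mathbb{K}}
\newcommand{\spn}[1]{\langle #1\rangle}

\title{Rigidity in $\ell_p$-spaces of dimension at most four}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
Kitson and Power conjectured that for $p\neq 2$, a graph is rigid in the normed space $\ell_p^d$ if and only if it has $d$ edge-disjoint spanning trees.
We prove this for $d\le 4$ and every $p\in(1,\infty)$ other than $2$ and $3$.
In particular, we determine the algebraic matroid of $\ell_p$-distances in four-dimensional space for every even $p\ge 4$.
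We deduce a combinatorial condition for generic global rigidity in $\ell_p^3$.
\end{abstract}

\maketitle

Place the vertices of a graph in $\rr^d$ and measure its edges in the $\ell_p$-norm.
The placement is \emph{rigid} if every continuous motion that preserves the edge lengths comes from isometries.
When $p\ne 2$, the only isometries near the identity are translations.
A dimension count then suggests that a graph has an infinitesimally rigid placement exactly when it has $d$ edge-disjoint spanning trees.
This is the \emph{Kitson--Power conjecture}.
Our main result is a proof in dimensions three and four, for every $p\in(1,\infty)\setminus\{2,3\}$.

Kitson and Power proved the conjecture in the plane \cite{KP}.
Dewar, Kitson and Nixon \cite{DKN} gave evidence in higher dimensions.
They found a bracing operation that carries independent graphs from $\ell_p^d$ to $\ell_p^{d+1}$,
treated graphs of minimum degree at most $d+1$ and maximum degree at most $d+2$,
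and showed that triangulations of the projective plane are minimally rigid in $\ell_p^3$.
Sugiyama and Tanigawa \cite{ST}, who record the conjecture as open,
expressed the case of even $p$ as a question about secant varieties of the \emph{$p$-Cayley--Menger variety},
which is parameterized by the powers $(x(u)-x(v))^p$.
They also showed that rigidity in dimension $d+1$ and $2$-connectivity together imply global rigidity in dimension $d$.
Thus dimension four has consequences for frameworks in three-space.

The difficulty lies with integer exponents, for which the entries of the rigidity matrix satisfy many linear relations.
A graph with the conjectured count can have minimum degree $2d-1$.
So in dimension four one has to control a vertex of degree seven, which imposes three constraints on its neighbors and has only four coordinates to vary.
We do not look for a special position for this vertex among its neighbors.
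We send its coordinates to infinity at successive scales, as one does in computing a tropicalization, and study the leading coefficients of a determinant.
Every relation forced by a vanishing coefficient persists when the coordinate axes are permuted,
and together these relations are too many for a generic placement.

The method has two limits.
It does not cover $p=3$, and for integer $p$ it does not settle the conjecture in dimension five or more.

Section~\ref{sec:prelim} fixes notation and disposes of non-integer exponents.
In Section~\ref{sec:star}, we reduce the integer case to a statement about the edges leaving a single rigidly moving set of vertices.
Section~\ref{sec:leading} develops the leading coefficient computations and proves that statement for up to six edges.
Section~\ref{sec:seven} treats seven edges.
The main theorem and its consequences are in Section~\ref{sec:main}.

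\section{Preliminaries}\label{sec:prelim}

All graphs are finite and simple.
A graph $G=(V,E(G))$ is \emph{$(d,d)$-sparse} if each subgraph on $n\ge1$ vertices has at most $d(n-1)$ edges.
It is \emph{$(d,d)$-tight} if in addition $|E(G)|=d(|V|-1)$.
By a theorem of Nash-Williams \cite{NW64}, a graph is $(d,d)$-sparse if and only if its edges can be partitioned into $d$ forests.

A \emph{placement} of $G$ in $\rr^d$ is a list of coordinate functions $x_1,\dots,x_d:V\to\rr$.
Fix a linear order on $V$, and write each edge as $e=uv$ with $u>v$.
Given scalars $t_k(e)$, let $R(t)$ be the matrix, with one row for each edge, of the linear forms
\[
  \xi\longmapsto \sum_{k=1}^d t_k(e)\bigl(\xi_k(u)-\xi_k(v)\bigr).
\]
For $1<p<\infty$, the \emph{rigidity matrix} of a placement in $\ell_p^d$ is $R(t)$ with
\[
  t_k(e)=\operatorname{sgn}\bigl(x_k(u)-x_k(v)\bigr)\,\bigl|x_k(u)-x_k(v)\bigr|^{p-1}.
\]
Its kernel contains the $d$-dimensional space of translations.
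Let $p\neq2$.
Following \cite{DKN}, we call $G$ \emph{independent in $\ell_p^d$} if the rows are linearly independent for some placement,
\emph{rigid in $\ell_p^d$} if the rank is $d(|V|-1)$ for some placement,
and \emph{minimally rigid} if it is both.
Every independent graph is $(d,d)$-sparse, and the problem is to prove the converse.

We will only use placements in the open cone $U$ on which every $x_k$ is increasing.
There we have $t_k(e)=(x_k(u)-x_k(v))^{p-1}$.
The next lemma starts from the standard representation of a union of graphic matroids by the matrix $R(t)$; see \cite{Whiteley}.

\begin{lemma}\label{lem:noninteger}
If $p>1$ is not an integer, then every $(d,d)$-sparse graph is independent in $\ell_p^d$.
\end{lemma}
\begin{proof}
Partition the edges into $d$ forests.
If $t_k$ is the indicator function of the $k$th forest, then $R(t)$ has independent rows.
So some maximal minor $f(t)$ is a nonzero polynomial, and it has degree at most one in each $t_k(e)$.
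Suppose that $f$ vanishes at every placement in $U$.
Continue this identity analytically along loops in the complement of the complex hyperplanes $x_k(u)=x_k(v)$.
These hyperplanes are distinct, so the winding numbers around them can be prescribed.
Hence we may multiply any subset of the $t_k(e)$ by $\exp(2\pi i p)\neq1$ without changing the others.
Thus $f$ vanishes on a product of two-element sets, which forces $f=0$.
\end{proof}

From now until Section~\ref{sec:main}, $q=p-1$ is an integer with $q\ge3$.
For a field $\kk$ and a finite set $E$, we multiply and divide vectors in $\kk^E$ entrywise.
We identify scalars with constant vectors, and angle brackets denote linear span.

\begin{lemma}\label{lem:monomials}
Let $x_1,\dots,x_d\in\kk^E$ have entries that are algebraically independent over $\qq$.
\begin{enumerate}
\item Any $s$ distinct monomials in $x_1,\dots,x_d$ span a space of dimension $\min(s,|E|)$.
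\item If $|E|\ge4$ and $k\ne l$, then $1$, $1/(x_k-c)$ and $1/(x_l-c')$ are linearly independent for all $c,c'\in\kk$ for which they are defined.
\end{enumerate}
\end{lemma}
\begin{proof}
In the expansion of a square matrix of values of distinct monomials, different permutations give different monomials.
This proves (1).
For (2), clearing denominators in a linear relation gives a nontrivial relation among $1,x_k,x_l,x_kx_l$.
\end{proof}

We will use part (1) without comment.

\begin{lemma}\label{lem:three}
If $c_1,c_2,c_3$ are distinct elements of a field of characteristic zero,
then the eight polynomials $\prod_{i\in S}(y-c_i)^q$ with $S\subseteq\{1,2,3\}$ are linearly independent.
\end{lemma}
\begin{proof}
Consider a linear relation.
The product with $|S|=3$ does not occur, by its degree.
Divide by that product and expand at $y=\infty$.
The products with $|S|=2$ become the functions $(y-c_i)^{-q}$.
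Since $q\ge3$, only these contribute to $y^{-q}$, $y^{-q-1}$ and $y^{-q-2}$, so a Vandermonde determinant shows that they do not occur.
The coefficients of $y^q$, $y^{q-1}$ and $y^{q-2}$ in the original relation exclude the products with $|S|=1$ in the same way.
\end{proof}

Finally, we recall Rado's theorem \cite{Rado}.
Finitely many subspaces of a vector space have linearly independent representatives if and only if, for each $i$, the sum of any $i$ of them has dimension at least $i$.

\section{Reduction to a single star}\label{sec:star}

The following definition describes the relative velocities that the rest of a framework allows across the edges at one vertex.

\begin{defn}\label{def:star}
A \emph{symmetric star} consists of a nonempty set $E$ of $N$ \emph{edges},
an algebraically closed field $\kk\supseteq\qq$,
vectors $x_1,\dots,x_d\in\kk^E$ whose entries are algebraically independent over $\qq$,
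and a subspace $M\subseteq(\kk^E)^d$ with the following properties.
\begin{enumerate}
\item[(S1)] $M$ contains the \emph{translations}, that is, the tuples of constant vectors.
\item[(S2)] For each permutation $\pi$ of $\{1,\dots,d\}$, there is an automorphism of $\kk$, also written $\pi$, with $\pi(x_k)=x_{\pi(k)}$.
If $\eta\in M$, then the tuple with $\pi(\eta_k)$ in position $\pi(k)$ is in $M$.
\item[(S3)] For each nonempty proper subset $F\subset E$, the restriction $M|_F\subseteq(\kk^F)^d$ has dimension at least $|F|+1$.
\end{enumerate}
Let $y_1,\dots,y_d$ be indeterminates and put $t_k=(y_k-x_k)^q$.
The star is \emph{stress-free} if the vectors $\sum_k t_k\eta_k$ with $\eta\in M$ span $\kk(y)^E$.
\end{defn}

Sections~\ref{sec:leading} and~\ref{sec:seven} are devoted to the proof of the next theorem.

\begin{thm}\label{thm:star}
If $d\le4$ and $N\le 2d-1$, then every symmetric star is stress-free.
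\end{thm}

We first show that it suffices.

\begin{prop}\label{prop:reduction}
Assume Theorem~\ref{thm:star}.
Let $d\le4$, let $G$ be $(d,d)$-sparse, and let the $x_k(v)$ be indeterminates.
Then the matrix $R(t)$ with $t_k(uv)=(x_k(u)-x_k(v))^q$ has independent rows.
\end{prop}
\begin{proof}
Suppose not, and replace $G$ by the subgraph formed by a minimal dependent set of rows.
This graph is connected.
By sparsity its matrix has rank less than $d(|V|-1)$, so there is a kernel vector $\theta$ that is not a translation.
Partition $V$ according to the value of $(\theta_1(v),\dots,\theta_d(v))$.
For each $k$, add together the columns belonging to each part.
In the resulting matrix, the rows of edges within a part are zero.
Some edge joins two parts, and the original dependence involves every edge.
So the rows of the edges between parts are dependent.

Let $D$ be a minimal dependent set of these rows, and suppose that its edges meet $n$ parts.
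The vector $\theta$ induces a kernel vector that takes different values at the two ends of every edge of $D$.
Hence $|D|-1\le dn-d-1$.
It follows that some part $B$ meets a nonempty set $E\subseteq D$ of $N\le 2d-1$ edges and no other edge of $D$.
For $e\in E$, let $v_e$ be its end in $B$, let $u_e$ be its other end, and let $B_e$ be the part containing $u_e$.
Up to the sign of each row, we may take $t_k(e)=(x_k(v_e)-x_k(u_e))^q$.

Let $M$ consist of the tuples $\eta_k(e)=\xi_k(B)-\xi_k(B_e)$, where $\xi$ ranges over the common kernel of the rows in $D\setminus E$.
This space is defined over the field $\kk_0$ generated by the coordinates of the vertices outside $B$.
It contains the translations because $\xi(B)$ is unconstrained, and it is preserved by permutations of the axes.
Let $F$ be a nonempty proper subset of $E$.
By minimality of $D$, the rows in $F$ are independent linear forms on $M|_F$.
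They all vanish on the nonzero element of $M|_F$ given by $\theta$, so (S3) holds.
The rows in $E$, however, are dependent on $M$.
In other words, if $\eta$ runs through a basis of $M$ over $\kk_0$, then the matrix
\begin{equation}\label{eq:local}
  \Bigl(\sum_k t_k(e)\eta_k(e)\Bigr)_{e,\eta}
\end{equation}
has rank less than $N$.

It remains to replace $B$ by a single point.
Choose $v_0\in B$ meeting as many edges of $E$ as possible.
Since $N\le7$, any other $v\in B$ meets at most three, and their other ends are distinct.
The variable $x_k(v)$ enters \eqref{eq:local} only through the $t_k(e)$ of those edges,
and every minor has degree at most one in each $t_k(e)$.
Apply Lemma~\ref{lem:three} to each such variable in turn.
We find that the rank of \eqref{eq:local} stays below $N$ when all $t_k(e)$ with $v_e\ne v_0$ are replaced by indeterminates.

Now put $y_k=x_k(v_0)$.
Define $x_k(e)$ to be $x_k(u_e)$ if $v_e=v_0$, and a new indeterminate otherwise.
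The rank stays below $N$ after the substitution $t_k(e)=(y_k-x_k(e))^q$.
Adjoin the new indeterminates to $\kk_0$, and extend the permutations of the axes to an algebraic closure.
We obtain a symmetric star that is not stress-free, contrary to Theorem~\ref{thm:star}.
\end{proof}

\section{Leading coefficients}\label{sec:leading}

Fix a symmetric star with $d\le 4$ and $N\le2d-1$.
By (S2), any relation among objects constructed from $M$ and the $x_k$ remains true when the indices are permuted.
We invoke this with the words \emph{by symmetry}.
Put
\[
  P_k=\spn{1,x_k,x_k^2,x_k^3}.
\]
Since $q\ge3$, this space lies in the span of the coefficients of $t_k$.

The first lemma shows that the vectors $t_k$ behave like generic vectors modulo a symmetric subspace.
Its proof combines Rado's theorem with a stationarity argument of the kind used for joins and secant varieties in \cite{Adlandsvik}.

\begin{lemma}\label{lem:fill}
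Let $I\subseteq\{1,\dots,d\}$, and let $Z\subseteq\kk^E$ be a subspace preserved by all permutations of $I$.
If $\dim Z+|I|\ge N$ and $Z+\sum_{k\in I}P_k=\kk^E$, then $Z$ and the $t_k$ with $k\in I$ span $\kk(y)^E$.
\end{lemma}
\begin{proof}
For $J\subseteq I$, the dimension of the image of $\sum_{k\in J}P_k$ in $\kk^E/Z$ depends only on $s=|J|$.
Call it $f(s)$.
If $f(s+1)=f(s)$, then $Z+\sum_{k\in J}P_k$ contains $P_k$ for every $k\in I$, and so equals $\kk^E$.
Therefore $f(s)\ge\min(s,N-\dim Z)$.
Choose $J$ of size $N-\dim Z$.
By Rado's theorem, there are vectors in the spaces $P_k$, one for each $k\in J$, that form a basis of $\kk^E/Z$.
By multilinearity, the determinant of the $t_k$ with $k\in J$ has a nonzero coefficient.
\end{proof}

The second lemma describes what happens to a pair of columns when one variable tends to infinity.
Put $\kappa=(q+1)/(2q)$, and note that $\kappa\ne0,1$.

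\begin{lemma}\label{lem:step}
Let $Z\subseteq\kk^E$ be a subspace containing $1$, let $x,u\in\kk^E$ with $x\notin Z$, and let $t=(y-x)^q$.
At least one of the following holds.
\begin{enumerate}
\item[(A)] There is a subspace $Z'\supset Z$ with $\dim Z'=\dim Z+2$ such that, for every vector $c$ not involving $y$,
the leading coefficient of $t\wedge(tu+c)$ in $\bigwedge^2(\kk^E/Z)$ spans $\bigwedge^2(Z'/Z)$.
This subspace contains $x$ and $u$.
If $z=u-\lambda x\in Z$ for a scalar $\lambda$, then it also contains $x(z+\kappa\lambda x)$.
\item[(B)] There are $\lambda,\mu,\beta\in\kk$ such that $Z$ contains the three vectors
\[
  z_0=u-\lambda x+\mu,\qquad z_1=x(z_0+\kappa\lambda x),\qquad z_2=x^2z_0+\tfrac43\kappa\lambda x^3-\beta x.
\]
\end{enumerate}
\end{lemma}
\begin{proof}
We compute modulo $Z$.
Put $\varepsilon=1/y$ and $T=(1-\varepsilon x)^q$.
Then $T\equiv\varepsilon s$, where
\[
  s=-qx+\tbinom q2x^2\varepsilon-\tbinom q3x^3\varepsilon^2+\cdots .
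\]
In particular $t\wedge c$ has degree at most $q-1$ in $y$, and $t\wedge tu=y^{2q-1}\,s\wedge Tu$.

Suppose that $t\wedge tu$ has degree at least $q$.
Its leading coefficient $b$ is then the leading coefficient of $t\wedge(tu+c)$.
Since $b\wedge b=0$, it is decomposable and defines a subspace $Z'$.
If a power series in $\varepsilon$ lies in the span of $s$ and $Tu$, then its lowest nonzero coefficient has zero wedge product with $b$, and so lies in $Z'$.
Applying this to $s$, to $Tu$, and to $Tu+(\lambda/q)s$ gives the three memberships in (A).

Otherwise $s\wedge Tu$ is divisible by $\varepsilon^q$, and hence by $\varepsilon^3$.
The constant term of $s$ is nonzero, so there are scalars $\nu_i$ with
$Tu+(\nu_0+\nu_1\varepsilon+\nu_2\varepsilon^2)s\equiv0 \pmod{\varepsilon^3}$.
Put $\lambda=q\nu_0$, $\mu=\nu_1$ and $\beta=q\nu_2/\binom q2$.
The coefficients of $1$, $\varepsilon$ and $\varepsilon^2$ on the left are then $z_0-\mu$, $-qz_1$ and $\binom q2z_2$.
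This gives (B).
\end{proof}

The space $Z'$ in (A) does not change when $u$ is scaled or a constant is added to it.

We now begin the proof of Theorem~\ref{thm:star}.
If $N\le d$, then Lemma~\ref{lem:fill} with $Z=0$ shows that the translations already suffice.
So assume that $N=d+j$ with $1\le j\le d-1$.

By (S3) we have $\dim M\ge N$, and we may assume equality.
Indeed, suppose that $\dim M>N$.
Fix $e_0\in E$ and adjoin indeterminates $c_k(e)$, permuted in the same way as the $x_k(e)$.
Intersect $M$ with the hyperplane
\[
  \sum_{k,e}c_k(e)\bigl(\eta_k(e)-\eta_k(e_0)\bigr)=0.
\]
This lowers the dimension by one and preserves (S1) and (S2).
If restriction to $F$ was injective, then the new $M|_F$ still has dimension at least $N$.
If it was not, then its kernel is not contained in the hyperplane, so $M|_F$ is unchanged.
Thus (S3) is preserved too.

With $\dim M=N$, let $\Delta\in\kk[y]$ be the determinant of the columns $\sum_kt_k\eta_k$, where $\eta$ runs through a basis of $M$.
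We must prove that $\Delta\neq0$.
Let $M_k\subseteq\kk^E$ be the $k$th projection of $M$.
These spaces contain $1$ and have a common dimension $m$.
Property (S3) has two consequences.
\begin{enumerate}
\item[(H1)] There is no set of $d$ edges on which every vector of $M_1$ is constant.
Otherwise, by symmetry, the restriction of $M$ to that set would have dimension $d$.
\item[(H2)] An element of $M$ that agrees with a translation on $N-1$ edges is a translation.
This holds because restriction to $N-1$ edges is injective.
\end{enumerate}
In particular $m\ge2$.
The kernel of the first projection contains $d-1$ independent translations, so $m\le j+1$.

The coefficient of $y_1^{qm}$ in $\Delta$ is a nonzero multiple of the determinant formed by a basis of $M_1$
together with the columns of a basis of $\{\eta\in M:\eta_1=0\}$.
We call the latter determinant $\Delta_1$.

\begin{prop}\label{prop:full}
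If $m=j+1$, then $\Delta\ne0$.
\end{prop}
\begin{proof}
Here $\Delta_1$ is the determinant of $t_2,\dots,t_d$ modulo $M_1$.
We have $P_2+\dots+P_d=\kk^E$ because $1+3(d-1)\ge N$, so Lemma~\ref{lem:fill} applies.
\end{proof}

Next suppose that $m=2$ and $j\ge2$, so that $d\ge3$ and $N\ge5$.
Write $M_k=\spn{1,a_k}$.
The coefficients of $a_1,\dots,a_d$ are linear forms that span the dual of the $j$-dimensional space of $M$ modulo translations.
Some $j$ of them are independent, and so by symmetry any $j$ of them are.
For a suitable basis of $M$, the columns of $\Delta$ are therefore
\begin{equation}\label{eq:columns}
  t_1,\dots,t_d,\qquad t_1a_1+c_1,\ \dots,\ t_ja_j+c_j,
\end{equation}
where the vectors $c_i$ involve only the variables $y_k$ with $k>j$.
Note that $x_2\notin M_1$, since otherwise $M_1$ would contain $1,x_2,x_3$.

\begin{lemma}\label{lem:second}
Suppose that $m=2$ and $j\ge2$.
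Then alternative {\rm(A)} holds for $(Z,x,u)=(M_1,x_2,a_2)$.
The resulting four-dimensional space $Y_{12}$ is given by one of the following cases:
\begin{enumerate}
\item[(i)] $Y_{12}=M_1+M_2+\spn{x_2}$;
\item[(ii)] $M_k=\spn{1,x_k}$ for all $k$, and $Y_{12}=\spn{1,x_1,x_2,x_2^2}$;
\item[(iii)] $M_k=\spn{1,a}$ for all $k$ and a single vector $a$, and $Y_{12}=\spn{1,a,x_2,ax_2}$.
\end{enumerate}
\end{lemma}
\begin{proof}
If $a_2\notin M_1+\spn{x_2}$, then (B) fails and we are in case (i).
So let $a_2=z+\lambda x_2$ with $z\in M_1$, and put $w=x_2(z+\kappa\lambda x_2)$.
It is enough to show that $w\notin M_1+\spn{x_2}$.
Then (B) fails, and $Y_{12}=M_1+\spn{x_2,w}$.

Suppose that $\lambda\neq0$ and $z$ is not constant.
Then the space $M_2+\spn{x_2}$, of dimension at most three, contains $M_1$ and hence every $M_k$.
Also $x_2\in M_1+M_2$, so by symmetry this space contains $1,x_1,x_2,x_3$.
This is impossible.

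If $z$ is constant, then we may take $a_k=x_k$ for all $k$.
Now $w=\kappa x_2^2$ is not in $\spn{1,x_1,x_2}$, and we are in case (ii).

If $\lambda=0$, then all $M_k$ equal one space $\spn{1,a}$, and we may take $w=ax_2$.
Suppose that $w\in\spn{1,a,x_2}$.
After adding a constant to $a$, we get $(x_2-c)a=c'$ for some scalars $c,c'$.
If $c'=0$, then $a$ has at most one nonzero entry, contrary to (H1).
If $c'\ne0$, then $M_1$ contains $1/(x_2-c)$, and by symmetry it contains some $1/(x_3-c'')$.
This contradicts Lemma~\ref{lem:monomials}(2).
So we are in case (iii).
\end{proof}

\begin{prop}\label{prop:two}
If $m=j=2$, then $\Delta\ne0$.
\end{prop}
\begin{proof}
By \eqref{eq:columns} and Lemma~\ref{lem:second}, some coefficient of $\Delta$ as a polynomial in $y_1,y_2$
is a nonzero multiple of the determinant of $t_3,\dots,t_d$ modulo $Y_{12}$.
The space $Y_{12}$ is preserved by permutations of $\{3,\dots,d\}$ and contains $x_2$.
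Since $2+3(d-2)\ge d+2$, we have $Y_{12}+P_3+\dots+P_d=\kk^E$.
Now apply Lemma~\ref{lem:fill}.
\end{proof}

This proves Theorem~\ref{thm:star} when $j\le2$, and in particular when $d\le3$.

\section{Stars with seven edges}\label{sec:seven}

In the remaining cases $d=4$, $N=7$ and $m\in\{2,3\}$.
Put
\[
  L=\spn{1,x_1,x_2,x_3,x_4}.
\]
This space has dimension five.
We will often reach a contradiction by expressing the $28$ entries of the $x_k$ algebraically in terms of fewer scalars.

We also use the fact that distinct lines in projective space that meet pairwise are either coplanar or concurrent.
For us it takes the following form.
Suppose that several three-dimensional spaces contain $1$, meet pairwise in dimension two, and together span at least five dimensions.
Then they contain a common two-dimensional space $\spn{1,a}$.

The next two lemmas rule out the relations that alternative (B) will produce.

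\begin{lemma}\label{lem:quadratic}
There do not exist $a\in\kk^E$ and $w_2,w_3,w_4\in\spn{1,a}$ such that
$x_l(x_l+w_l)\in\spn{1,a,x_1}$ for $l=2,3,4$.
\end{lemma}
\begin{proof}
After scaling $a$ and adding a constant, we may assume that two of its entries are rational.
For each $l$, the entries of $x_l$ satisfy monic quadratic equations determined by $a$, $x_1$ and five further scalars.
So the entries of $x_1,\dots,x_4$ have transcendence degree at most $5+7+3\cdot5=27$, a contradiction.
\end{proof}

\begin{lemma}\label{lem:threespace}
Let $Z\supseteq M_1$ be a three-dimensional space preserved by the permutations of $\{2,3,4\}$.
Let $u\in Z$ be a vector that is not constant on any six edges.
Then we cannot have both $x_2u\in Z$ and $x_2^2u\in Z+\spn{x_2}$.
\end{lemma}
\begin{proof}
Suppose that both hold, and write $x=x_2$.
We have $x\notin Z$, since otherwise $Z$ would contain $1,x_2,x_3,x_4$.

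We first show that $Z$ contains no standard basis vector $\delta_e$.
If it does, then the restriction of $Z$ to $E\setminus\{e\}$ is spanned by $1$ and $u$.
So $(x-c)u=c'$ on those six edges, for some scalars $c,c'$.
If $c'\neq0$, then the restriction of $Z$ contains $1/(x_2-c)$, and by symmetry some $1/(x_3-c'')$, contrary to Lemma~\ref{lem:monomials}(2).
If $c'=0$, then $Z=\spn{1,\delta_e,\delta_f}$ for another edge $f$, contrary to (H1).

We next show that $1/(x-c)\in Z$ for some $c$.
The space $Z_0=\{z\in Z:xz\in Z\}$ does not contain $1$, so its dimension is at most two.
It contains $u$ and, for some $\beta$, the vector $xu-\beta$.
If $\dim Z_0=1$, then $(x-c)u=\beta$ for some $c$.
Here $\beta\ne0$ because $u$ is not a multiple of any $\delta_e$, and the claim follows.
If $\dim Z_0=2$, then multiplication by $x$ from $Z_0$ to $Z/Z_0$ has a kernel.
So there is $z\neq0$ with $z,xz,x^2z\in Z$.
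The vector $z$ has at least three nonzero entries, as otherwise $\spn{z,xz}$ would contain some $\delta_e$.
Hence these three vectors form a basis of $Z$, and $1=g(x)z$ for a polynomial $g$ of degree at most two.
This polynomial is not constant because $1\notin Z_0$.
Any root $c$ of $g$ proves the claim.

By symmetry, $Z$ contains a vector $1/(x_l-c_l)$ for each $l=2,3,4$.
These vectors and $1$ satisfy a linear relation, which we scale so that some $1/(x_l-c_l)$ has coefficient one.
The relation expresses the seven entries of $x_l$ in terms of the other two vectors and six scalars.
This is impossible.
\end{proof}

\begin{prop}\label{prop:m3}
If $N=7$ and $m=3$, then $\Delta\neq0$.
\end{prop}
\begin{proof}
Suppose that $\Delta=0$.
Choose a basis of $M$ consisting of the four coordinate translations, two elements $\eta,\eta'$ with $M_1=\spn{1,\eta_1,\eta_1'}$, and an element $(0,u_2,u_3,u_4)$.
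The space $\spn{1,u_l}$ is the $l$th projection of the kernel of the first projection of $M$.
So these three spaces are permuted along with the indices.
By (H2), $u_2$ is not constant on any six edges.
Also $x_2\notin M_1$, since otherwise $M_1$ would contain $1,x_2,x_3,x_4$.

The determinant $\Delta_1$ is that of $t_2,t_3,t_4$ and $t_2u_2+t_3u_3+t_4u_4$ modulo $M_1$.
Apply Lemma~\ref{lem:step} to $(M_1,x_2,u_2)$.
In alternative (A), the space $Z'$ has dimension five and is preserved by exchanging $3$ and $4$.
Since $P_3+P_4=\kk^E$, Lemma~\ref{lem:fill} would give $\Delta_1\ne0$.
So (B) holds.
By Lemma~\ref{lem:threespace}, applied to $M_1$ and $z_0$, we have $\lambda\ne0$.

Now consider the coefficient of $y_1^{3q-1}y_2^{2q}$ in $\Delta$.
Since $3q-1>2q$, a term contributing to it must use $t_1$, $t_1\eta_1$ and $t_1\eta_1'$.
It must then use the top coefficient $1\wedge u_2$ of $t_2\wedge t_2u_2$.
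Modulo $1$, the leading term of $t_1$ is $-qx_1y_1^{q-1}$.
Thus the coefficient is
\[
  \pm q\,\bigl(1\wedge\eta_1\wedge\eta_1'\wedge x_1\wedge u_2\wedge t_3\wedge t_4\bigr).
\]
As $\lambda\neq0$, we have $M_1+\spn{x_1,u_2}=M_1+\spn{x_1,x_2}$.
The coefficient vanishes, so Lemma~\ref{lem:fill} shows that this space has dimension at most four.
If $x_1\notin M_1$, then $M_1+\spn{x_1}$ would contain $x_2$, and hence all of $L$.
Therefore $x_1\in M_1$, and $x_k\in M_k$ for every $k$.

It follows that $z_0=u_2-\lambda x_2+\mu$ lies in $M_1\cap M_2$.
If this intersection is $\spn1$, choose any $a$ with $M_1=\spn{1,a,x_1}$.
Otherwise the $M_k$ meet pairwise in dimension two and their sum contains $L$.
They then share a plane $\spn{1,a}$, and $M_1=\spn{1,a,x_1}$ because $x_1\notin M_2$.
In either case $M_1\cap M_l\subseteq\spn{1,a}$ for $l=2,3,4$.
Divide $z_1\in M_1$ by $\kappa\lambda$ and permute $2,3,4$.
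The resulting relations contradict Lemma~\ref{lem:quadratic}.
\end{proof}

When $m=2$, we will apply Lemma~\ref{lem:step} to a space of dimension four.
We make this space smaller by comparing different orders of the variables.

\begin{lemma}\label{lem:compare}
Suppose that {\rm(B)} holds for both $(Y,x_3,u)$ and $(Y',x_3,u)$.
If $x_3\notin Y+Y'$, then the scalars $\lambda,\mu,\beta$ are the same for the two triples, so $z_0,z_1,z_2\in Y\cap Y'$.
If $Y+Y'=L$, then $\lambda$ and $\mu$ are the same, so $z_0,z_1\in Y\cap Y'$.
\end{lemma}
\begin{proof}
Use primes for the second triple.
In the first case, the memberships $z_i-z_i'\in Y+Y'$ for $i=0,1,2$ give in turn $\lambda=\lambda'$, $\mu=\mu'$ and $\beta=\beta'$.
In the second case, note that $x_3^2\notin L$.
From
\[
  z_1-z_1'=(\mu-\mu')x_3-(1-\kappa)(\lambda-\lambda')x_3^2
\]
we get $\lambda=\lambda'$.
Then $z_2-z_2'=(\mu-\mu')x_3^2-(\beta-\beta')x_3$ gives $\mu=\mu'$.
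\end{proof}

\begin{prop}\label{prop:m2}
If $N=7$ and $m=2$, then $\Delta\neq0$.
\end{prop}
\begin{proof}
Suppose that $\Delta=0$.
Let $Y_{kl}$ be the space obtained from $Y_{12}$ by permuting the indices.
It has dimension four and contains $M_k$, $M_l$ and $x_l$.

We claim that $x_3\notin Y_{12}$.
Otherwise $x_4\in Y_{12}$ as well, and $Y_{12}=\spn{1,x_2,x_3,x_4}$.
This space contains both $M_1$ and $M_2$.
So by symmetry $M_1$ lies in the span of $1$ and any three of the $x_k$.
The intersection of these four spans is $\spn1$, a contradiction.

Apply Lemma~\ref{lem:step} to $(Y_{12},x_3,a_3)$.
Suppose that (A) holds.
By \eqref{eq:columns}, the vanishing of $\Delta$ forces $t_4$ to lie in the six-dimensional space $Z'$.
Hence $Z'=\spn{x_2,x_3}+P_4$.
This space contains $M_1$, $M_2$ and $M_3$.
Permuting $1,2,3$ shows that $M_1\subseteq\spn{x_k,x_l}+P_4$ for all distinct $k,l\le3$, and so $M_1\subseteq P_4$.
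By symmetry $M_1\subseteq P_3\cap P_4=\spn1$, which is false.

Therefore (B) holds for $(Y_{12},x_3,a_3)$, and for every permutation of these indices.
We go through the cases of Lemma~\ref{lem:second}, dividing (i) into two.

\textbf{Case 1}: $M_k=\spn{1,x_k}$ for all $k$.
Take $a_3=x_3$.
Since $z_0\in Y_{12}$, we have $\lambda=1$.
Then $z_1\in Y_{12}$ gives $x_3^2\in\spn{1,x_1,x_2,x_2^2,x_3}$, which is false.

\textbf{Case 2}: $M_k=\spn{1,a}$ for all $k$.
Scale and shift $a$ so that two of its entries are rational.
For each $k\ne2$, the space $Y_{k2}$ is $Y=\spn{1,a,x_2,ax_2}$.
Here $\lambda=0$, so for $l=1,3,4$ there is a scalar $\mu_l$ with $x_l(a+\mu_l)\in Y$.

We claim that $x_l$ is determined by $a$, $x_2$ and at most five more scalars.
Let $F$ be the set of edges where $a+\mu_l$ vanishes.
By (H1), $|F|\le3$.
If $F$ is empty, use $\mu_l$ and four coordinates in $Y$.
Otherwise $-\mu_l$ is an entry of $a$.
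The vector $x_l(a+\mu_l)$ lies in the subspace of $Y$ that vanishes on $F$, which has dimension at most $4-\min(|F|,2)$.
Use its coordinates in that subspace and the $|F|$ entries of $x_l$ on $F$.
This proves the claim.
The entries of $x_1,\dots,x_4$ now have transcendence degree at most $5+7+3\cdot5=27$, a contradiction.

\textbf{Case 3}: $Y_{12}=M_1+M_2+\spn{x_2}$ and $x_1\in Y_{12}$.
The spaces $V_k=M_k+\spn{x_k}$ have dimension three, and $V_k+V_l=Y_{kl}$.
Their sum contains $L$, so they share a plane $\spn{1,a}$.
This plane is preserved by all permutations and hence contains no $x_k$.
Thus $V_k=\spn{1,a,x_k}$.

The vector $z_0$ lies in $V_3\cap Y_{12}=\spn{1,a}$.
If $\lambda=0$, then $M_3=\spn{1,a}$, so all the $M_k$ coincide and $\dim Y_{12}=3$.
Hence $\lambda\ne0$.
Since $x_4\notin Y_{12}$, we have $Y_{12}\cap Y_{14}=V_1$.
The sum $Y_{12}+Y_{14}$ has dimension five and contains $1,x_1,x_2,x_4$, so it either omits $x_3$ or equals $L$.
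Lemma~\ref{lem:compare} gives $z_1\in\spn{1,a,x_1}$.
Dividing by $\kappa\lambda$ and permuting $2,3,4$ contradicts Lemma~\ref{lem:quadratic}.

\textbf{Case 4}: $Y_{12}=M_1+M_2+\spn{x_2}$ and $x_1\notin Y_{12}$.
Put $A=M_1+M_2$.
Then $\dim A=3$ and $A=Y_{12}\cap Y_{21}$.
The sum $W=Y_{12}+Y_{21}=A+\spn{x_1,x_2}$ has dimension five.
If it contains $x_3$, then it contains $x_4$ and equals $L$.
So Lemma~\ref{lem:compare} gives $z_0,z_1\in A$.

If $\lambda\ne0$, then $M_1+M_2+M_3$ contains $x_3$.
By symmetry it contains $x_1$ and $x_2$, and hence $W$, although its dimension is at most four.
Therefore $\lambda=0$ and $M_3\subseteq A$.
It follows that $A$ is the sum of all the $M_k$, so it is preserved by every permutation and contains no $x_k$.
For each $l$ we obtain a nonconstant $u_l\in M_l$ with $x_lu_l\in A$.
This vector is unique up to scale, because $x_l\notin A$.
By (H1), it is not constant on any four edges.
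If $x_3\notin W$, then $z_2\in A$ as well.
After exchanging $2$ and $3$, this contradicts Lemma~\ref{lem:threespace}.
We are left with
\begin{equation}\label{eq:last}
  L=A+\spn{x_1,x_2}.
\end{equation}

By symmetry, all the $u_l$ vanish on the same set $F$ of at most three edges.
Suppose that $e\in F$.
The vectors in $A$ that vanish at $e$ form a plane, and $u_l,x_lu_l$ is a basis of it for each $l$.
Express $u_4$ and $x_4u_4$ in the basis $u_3,x_3u_3$.
This gives a nontrivial linear relation among $1,x_3,x_4,x_3x_4$ on $E\setminus F$, which has at least four edges.
So $F$ is empty, and $x_l=v_l/u_l$ with $u_l,v_l\in A$.

The space $A/\spn1$ is a plane in a six-dimensional space.
Hence $A$ has a basis over a field $\kk_1$ of transcendence degree at most $8$.
In this basis, the pair $(u_l,v_l)$ is a point of $\mathbb P^5$, and that point determines $x_l$.
Since $8+4\cdot5=28$, the point $(u_3,v_3)$ must be generic over $\kk_1(x_1,x_2)$.
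By \eqref{eq:last}, the space $L$ is defined over that field, and it contains $v_3/u_3$.
Therefore $v/u\in L$ for all $u,v\in A$ such that $u$ has no zero entry.
Because $x_3$ has distinct entries, $A$ separates the edges, and so some $u\in A$ has distinct entries.
By the Cauchy determinant, the vectors $1/(u-c)$ span $\kk^E$ as $c$ varies.
They all lie in $L$, which has dimension five.
This is the final contradiction.
\end{proof}

Propositions~\ref{prop:full}, \ref{prop:two}, \ref{prop:m3} and~\ref{prop:m2} cover every pair $(j,m)$, so Theorem~\ref{thm:star} is proved.

\section{Rigidity and spanning trees}\label{sec:main}

\begin{thm}\label{thm:main}
Let $d\le4$ and $p\in(1,\infty)\setminus\{2,3\}$.
For every graph $G$:
\begin{enumerate}
\item $G$ is independent in $\ell_p^d$ if and only if it is $(d,d)$-sparse;
\item $G$ is rigid in $\ell_p^d$ if and only if it has $d$ edge-disjoint spanning trees;
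\item $G$ is minimally rigid in $\ell_p^d$ if and only if it is $(d,d)$-tight.
\end{enumerate}
\end{thm}
\begin{proof}
We have noted that independent graphs are sparse.
For non-integer $p$, the converse is Lemma~\ref{lem:noninteger}.
For integer $p\ge4$, Theorem~\ref{thm:star} and Proposition~\ref{prop:reduction} show that some maximal minor of the rigidity matrix is given on $U$ by a nonzero polynomial.
It is therefore nonzero at some placement in $U$.
This proves (1).
A graph is rigid exactly when it has an independent spanning subgraph with $d(|V|-1)$ edges.
So (2) and (3) follow from (1) and the theorem of Nash-Williams.
\end{proof}

\begin{ex}
The complete bipartite graph $K_{7,8}$ has $56=4\cdot14$ edges and is $(4,4)$-tight.
It has no triangle and no vertex of degree less than seven.
By Theorem~\ref{thm:main}, it is minimally rigid in $\ell_4^4$.
\end{ex}

For integer $p$, the matrix in Proposition~\ref{prop:reduction} is a multiple of the Jacobian of the polynomials below.
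The Jacobian criterion thus identifies the algebraic matroid of the $d$th secant variety of the $p$-Cayley--Menger variety.

\begin{cor}
Let $p\ge4$ be an integer and let $d\le4$.
The polynomials $\sum_{k=1}^d(x_k(u)-x_k(v))^p$ with $uv\in E(G)$ are algebraically independent if and only if $G$ is a union of $d$ forests.
\end{cor}

A placement is \emph{globally rigid} if every placement with the same edge lengths is its image under an isometry.
Sugiyama and Tanigawa \cite{ST} proved that, for even $p\ge4$,
every generic placement in $\ell_p^d$ of a $2$-connected graph that is rigid in $\ell_p^{d+1}$ is globally rigid.
By the theorem of Nash-Williams \cite{NW61} and Tutte \cite{Tutte}, every $2d$-edge-connected graph has $d$ edge-disjoint spanning trees.
Combining these results with the four-dimensional case of Theorem~\ref{thm:main} gives the following.

\begin{cor}
Let $p\ge4$ be even, and let $G$ be a $2$-connected graph with four edge-disjoint spanning trees.
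Then every generic placement of $G$ in $\ell_p^3$ is globally rigid.
In particular, this holds if $G$ is $2$-connected and $8$-edge-connected.
\end{cor}

\begin{rmk}
When $p=3$, the vector $t_k$ has only three coefficients and the relation $z_2\in Z$ in Lemma~\ref{lem:step} is lost, so our argument does not apply.
When $d\ge5$, a star may have nine or more edges, and the parameter counts of Section~\ref{sec:seven} do not cover it.
We make no claim about integer exponents in either case.
\end{rmk}

\end{document}
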